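\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rno}{\mathbb{R}^{n+1}}
\newcommand{\sn}{\mathbb{S}^n}
\newcommand{\cL}{\mathcal{L}}

\title[Closed self-similar solutions to the Gauss curvature flow]{A short proof of the uniqueness of closed self-similar solutions to the Gauss curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the unit sphere is the only closed strictly convex smooth self-similar solution to the $\alpha$-Gauss curvature flow when $\alpha>1/n$. This contains the theorem of Choi and Daskalopoulos, in which $1/n<\alpha<1+1/n$. The proof uses one test function and the second derivative test. It needs no analysis of umbilical points and no derivatives of eigenvalues.
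\end{abstract}

\maketitle

\section{Introduction}

Fix $\alpha>0$. Closed convex hypersurfaces $\Sigma_t=F(M^n,t)\subset\rno$ move by the $\alpha$-Gauss curvature flow when
\[
\frac{\partial}{\partial t}F=K^\alpha\,\vec n,
\]
where $K$ is the Gauss curvature and $\vec n$ is the inward unit normal. After a translation and a dilation, a hypersurface $\Sigma$ that shrinks homothetically under this flow satisfies
\begin{equation}\label{eq:shrinker}
K^\alpha=-\langle F,\vec n\rangle. \tag{$*^\alpha$}
\end{equation}
Throughout, a closed strictly convex hypersurface is the boundary of a convex body with positive principal curvatures.

\smallskip
W. Firey \cite{Fir} proposed the case $\alpha=1$ as a model for the wearing of stones, and conjectured that convex surfaces become round. Contraction to a point was proved by K. Tso \cite{Tso} for $\alpha=1$ and by B. Chow \cite{Chow} for all $\alpha>0$. Chow also obtained roundness for $\alpha=\frac1n$. B. Andrews settled Firey's conjecture for surfaces in \cite{A99}, and classified the self-similar curves in \cite{A03}.

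\smallskip
In higher dimensions, the works of Andrews \cite{A00}, P. Guan and L. Ni \cite{GN}, and Andrews, Guan and Ni \cite{AGN} reduced the question of roundness for $\alpha>\frac1{n+2}$ to the classification of the solutions of \eqref{eq:shrinker}. K. Choi and P. Daskalopoulos \cite{CD} carried out this classification for $\alpha\in(\frac1n,1+\frac1n)$, and S. Brendle, Choi and Daskalopoulos \cite{BCD} extended it to all $\alpha>\frac1{n+2}$. Their method was adapted to other curvature functions by S. Gao, H. Li and H. Ma \cite{GLM} and, in terms of the support function, by L. Chen \cite{Chen}.

\smallskip
Two other approaches are known. C. Saroglou \cite{Sar} used Steiner symmetrization to treat a class of non-homogeneous equations. M. Ivaki and E. Milman \cite{IM} found a short argument based on the local Brunn--Minkowski inequality. Their paper covers $\alpha=1$ and $\alpha\in[\frac1{n+2},\frac12]$, while for the other exponents in $(\frac1n,1+\frac1n)$ it assumes that the centroid is at the origin.

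\smallskip
The purpose of this note is to give a short and elementary proof of the following result, which contains \cite[Theorem 1.1]{CD}.

\begin{theorem}[Uniqueness of closed self-similar solutions]\label{thm:main}
Let $\alpha>\frac1n$. A closed strictly convex smooth hypersurface $\Sigma\subset\rno$ satisfies \eqref{eq:shrinker} if and only if it is the unit sphere centered at the origin.
\end{theorem}

By \cite{AGN}, if $\alpha>\frac1{n+2}$, a closed strictly convex smooth solution of the flow shrinks to a point in finite time. Moreover, when rescaled about that point to enclose a fixed volume, it converges smoothly to a dilate of a closed strictly convex solution of \eqref{eq:shrinker}. So, as in \cite{CD}, Theorem \ref{thm:main} has the following consequence.

\begin{theorem}
For $n\geq2$ and $\alpha>\frac1n$, the $\alpha$-Gauss curvature flow contracts every closed strictly convex smooth hypersurface to a point in finite time, and the rescaled hypersurfaces converge to a round sphere.
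\end{theorem}

\medskip
\textit{Discussion of the proof:} We use the test function introduced in \cite{CD},
\[
w=K^\alpha\lambda_{\min}^{-1}-\frac{n\alpha-1}{2n\alpha}|F|^2,
\]
where $\lambda_{\min}$ is the smallest principal curvature. The arguments based on $w$ in \cite{CD} and \cite{BCD} have two stages. The first shows that the maximum points of $w$ are umbilical. Since $w$ need not be smooth, this is done through the square of the inverse second fundamental form in \cite{CD}, and through a lemma on the derivatives of a multiple eigenvalue in \cite{BCD}. The second stage introduces another function, built from $\sum_i\lambda_i^{-1}$. A second third-order computation shows that this function is a subsolution near umbilical points, and the strong maximum principle is applied to it.

\smallskip
We remove the second stage and shorten the first. Working on $\sn$ with the support function $u$, we replace $\lambda_{\min}^{-1}$ by the value of the tensor $\nabla^2u+ug$ on a unit vector field which turns at the explicit rate $-\nabla\log u$. With this rate the third-order terms factor, regardless of the multiplicities of the principal curvatures. The result is that $w$ itself satisfies
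\[
\cL\, w+C\,|\nabla u|\,|\nabla w|\ \geq\ c\,|\nabla u|^2
\]
in the viscosity sense on all of $\sn$, where $\cL$ is elliptic and $c>0$ (Theorem \ref{thm:Pog}). Adding a small exponential to $w$ then shows in a few lines that $\nabla u\equiv0$.

\begin{remark}[Origin of the ideas]
Our argument is a simplification of the method of \cite{CD,BCD}. Testing a tensor against a turning vector is a known device; see \cite{A07} and \cite[Section 4]{BCD}. In \cite{BCD} the vector follows the eigenvector, whose derivative has differences of principal curvatures in its denominators. The exponential barrier is E. Hopf's, and its use for functions that only have smooth lower supports goes back to E. Calabi \cite{Cal}. What we add is the choice of rate \eqref{eq:xi}, the factorization \eqref{eq:factor}, and the observation that these make a second test function unnecessary.
\end{remark}

\section{Preliminaries}

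\begin{notation}\label{not}
We parametrize $\Sigma$ by its outward unit normal $x=-\vec n\in\sn$. The standard facts recalled here can be found in \cite[Section 2.5]{Sch}.
\begin{enumerate}
\item The round metric and its connection are $g$ and $\nabla$. Indices refer to an orthonormal frame, and additional indices denote covariant derivatives, as in $u_j=\nabla_ju$ and $r_{ijk}=\nabla_kr_{ij}$.

\item The support function is $u(x)=\langle F,x\rangle$. We have $F=ux+\nabla u$, so that $|F|^2=u^2+|\nabla u|^2$.

\item The tensor $r=\nabla^2u+ug$ is positive definite, with inverse $r^{ij}$. Its eigenvalues $r_1\geq\dots\geq r_n$ are the reciprocals of the principal curvatures.

\item We set
\[
q=\frac1\alpha,\qquad \beta=1-\frac qn,\qquad \cL=u\,r^{ij}\nabla_i\nabla_j,\qquad w=u\,r_1-\frac\beta2|F|^2 .
\]
The condition $\alpha>\frac1n$ means that $\beta>0$.
\end{enumerate}
\end{notation}

Since $K=1/\det r$, equation \eqref{eq:shrinker} says that $u>0$ and
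\begin{equation}\label{eq:MA}
\log\det r=-q\log u .
\end{equation}
By the Ricci identity on $\sn$, the tensor $r_{ijk}$ is totally symmetric, and at a point where $r_{ij}=r_i\delta_{ij}$ we have
\begin{equation}\label{eq:commute}
r_{11kk}=r_{1k1k}=r_{1kk1}+r_1-r_k=r_{kk11}+r_1-r_k .
\end{equation}

\begin{proposition}\label{prop:pre}
Let $u$ solve \eqref{eq:MA}. At a point where $r_{ij}=r_i\delta_{ij}$, we have
\begin{align}
\tfrac12\nabla_j|F|^2&=r_ju_j, \label{eq:DF}\\
\tfrac12\cL\,|F|^2&=u\sum_k(r_k-u)-q|\nabla u|^2, \label{eq:LF}\\
u\,(\cL\, r)_{11}+r_1\,\cL\, u&=n\beta\, u\,(r_1-u)+q\,u_1^2+\sum_{i,j}\frac{(u\,r_{ij1})^2}{r_ir_j}. \label{eq:Lr}
\end{align}
\end{proposition}

\begin{proof}
Differentiating \eqref{eq:MA} once and twice, and using $u_{11}=r_1-u$, gives
\begin{equation}\label{eq:DMA}
\sum_k\frac{r_{kkj}}{r_k}=-\frac{q\,u_j}{u},\qquad
\sum_k\frac{r_{kk11}}{r_k}=\sum_{i,j}\frac{r_{ij1}^2}{r_ir_j}-\frac{q(r_1-u)}{u}+\frac{q\,u_1^2}{u^2}.
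\end{equation}
In any orthonormal frame, $\frac12\nabla_k|F|^2=uu_k+\sum_ju_{jk}u_j=\sum_jr_{kj}u_j$, which proves \eqref{eq:DF}. One more derivative gives
\[
\tfrac12\nabla_k\nabla_k|F|^2=\sum_jr_{kkj}u_j+r_k(r_k-u).
\]
We multiply by $u/r_k$, sum over $k$, and use the first identity in \eqref{eq:DMA} to obtain \eqref{eq:LF}. Finally, \eqref{eq:commute} and $u_{kk}=r_k-u$ give
\[
(\cL\, r)_{11}=u\sum_k\frac{r_{kk11}}{r_k}+u\,r_1\sum_k\frac1{r_k}-nu,\qquad
\cL\, u=nu-u^2\sum_k\frac1{r_k}.
\]
The terms containing $\sum_k r_k^{-1}$ cancel in $u(\cL\, r)_{11}+r_1\cL\, u$. The second identity in \eqref{eq:DMA} and $n-q=n\beta$ then yield \eqref{eq:Lr}.
\end{proof}

\section{Pogorelov type inequality}

This section contains the main computation. The function $w$ is continuous but need not be smooth, so we state its differential inequality by means of a smooth perturbation $\varphi$.

\begin{theorem}[Pogorelov type inequality]\label{thm:Pog}
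Let $n\geq2$ and $\alpha>\frac1n$, and let $u$ solve \eqref{eq:MA}. If $\varphi\in C^\infty(\sn)$ and $w+\varphi$ attains its maximum at $x_0$, then at $x_0$
\[
\beta q\,|\nabla u|^2+\cL\,\varphi\ \leq\ \frac{2}{r_n}\,|\nabla u|\,|\nabla\varphi| .
\]
\end{theorem}

\begin{proof}
Take an orthonormal basis $e_1,\dots,e_n$ at $x_0$ in which $r_{ij}=r_i\delta_{ij}$. Choose a smooth unit vector field $\xi$ near $x_0$ such that, at $x_0$,
\begin{equation}\label{eq:xi}
\xi=e_1,\qquad \nabla_1\xi=-\sum_{j>1}\frac{u_j}{u}\,e_j,\qquad \nabla_k\xi=0\quad\text{for }k>1.
\end{equation}
For instance, in normal coordinates $s^1,\dots,s^n$ adapted to this basis, one can normalize the field $\partial_1-s^1\sum_{j>1}(u_j/u)(x_0)\,\partial_j$. Define the smooth functions
\[
\rho=r(\xi,\xi),\qquad \bar w=u\rho-\frac\beta2|F|^2 .
\]
Then $\bar w\leq w$, with equality at $x_0$. Hence $\bar w+\varphi$ has a local maximum at $x_0$, where
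\begin{equation}\label{eq:max}
\nabla\bar w=-\nabla\varphi,\qquad \cL\,\bar w\leq-\cL\,\varphi .
\end{equation}

To differentiate $\rho$, write $\rho=r_1(x_0)+T(\xi,\xi)$ with $T=r-r_1(x_0)g$. We have $\nabla T=\nabla r$, and $T(e_1,\cdot)=0$ at $x_0$. Therefore, at $x_0$,
\[
\rho_k=r_{11k},\qquad
\rho_{kk}=r_{11kk}+4(\nabla_kr)(e_1,\nabla_k\xi)+2T(\nabla_k\xi,\nabla_k\xi).
\]
From now on all quantities are evaluated at $x_0$. Put $y_j=u\,r_{11j}$. By \eqref{eq:xi} and $r_{1j1}=r_{11j}$,
\[
u\,\cL\,\rho=u\,(\cL\, r)_{11}-\frac1{r_1}\sum_{j>1}\Big(4u_jy_j+2(r_1-r_j)u_j^2\Big).
\]
We insert this, \eqref{eq:LF} and \eqref{eq:Lr} into
\[
\cL\,\bar w=u\,\cL\,\rho+r_1\,\cL\, u+2\sum_j\frac{u_jy_j}{r_j}-\frac\beta2\,\cL\,|F|^2,
\]
and obtain
\begin{align*}
\cL\,\bar w={}&\beta u\sum_k(r_1-r_k)+\beta q|\nabla u|^2+q\,u_1^2+\sum_{i,j}\frac{(u\,r_{ij1})^2}{r_ir_j}\\
&+2\sum_j\frac{u_jy_j}{r_j}-\frac1{r_1}\sum_{j>1}\Big(4u_jy_j+2(r_1-r_j)u_j^2\Big).
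\end{align*}
The first term is nonnegative. In the double sum we keep only the terms $(1,j)$ and $(j,1)$ with $j>1$, which add up to $2\sum_{j>1}y_j^2/(r_1r_j)$. Set
\[
v_j=y_j+(r_1-r_j)u_j,\qquad 1\leq j\leq n.
\]
For each $j>1$, the terms containing $y_j$ and the last term then factor as
\begin{equation}\label{eq:factor}
\frac{2y_j^2}{r_1r_j}+\frac{2u_jy_j}{r_j}-\frac{4u_jy_j+2(r_1-r_j)u_j^2}{r_1}
=\frac{2v_j(v_j-r_1u_j)}{r_1r_j}\ \geq\ -\frac{2u_jv_j}{r_j}.
\end{equation}
Since $v_1=y_1$, it follows that
\begin{equation}\label{eq:reduced}
\cL\,\bar w\ \geq\ \beta q|\nabla u|^2+q\,u_1^2+\frac{2u_1v_1}{r_1}-\sum_{j>1}\frac{2u_jv_j}{r_j}.
\end{equation}

On the other hand, \eqref{eq:DF} and \eqref{eq:max} give
\[
-\varphi_j=\bar w_j=y_j+r_1u_j-\beta r_ju_j=v_j+\frac qn\,r_ju_j .
\]
Substituting $v_j/r_j=-\frac qnu_j-\varphi_j/r_j$ into \eqref{eq:reduced}, we arrive at
\[
-\cL\,\varphi\ \geq\ \beta q|\nabla u|^2+\frac{(n-2)q}{n}\,u_1^2+\frac{2q}{n}\sum_{j>1}u_j^2-\frac{2u_1\varphi_1}{r_1}+\sum_{j>1}\frac{2u_j\varphi_j}{r_j}.
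\]
The second and third terms on the right are nonnegative, because $n\geq2$. By the Cauchy--Schwarz inequality, the sum of the last two is at least $-2|\nabla u||\nabla\varphi|/r_n$.
\end{proof}

\section{Maximum principle}

We now take $\varphi$ in Theorem \ref{thm:Pog} to be a small multiple of Hopf's barrier.

\begin{proof}[Proof of Theorem \ref{thm:main} for $n\geq2$]
The unit sphere clearly satisfies \eqref{eq:shrinker}. Conversely, it suffices to show that a solution $u$ of \eqref{eq:MA} is constant, since then $u^n=u^{-q}$ and so $u=1$.

Suppose that $\nabla u(z)\neq0$ for some $z\in\sn$, and let $\ell(x)=\langle x,z\rangle$. The set $Z=\{\nabla u=0\}$ is compact and does not contain $z$, so $\ell\leq1-\eta$ on $Z$ for some $\eta>0$. Since $\nabla^2\ell=-\ell g$ and $|\nabla\ell|^2=1-\ell^2$, the function $\psi=e^{N\ell}$ with $N>0$ satisfies
\[
\cL\,\psi\ \geq\ Nu\,\psi\,\Big(\frac{N(1-\ell^2)}{r_1}-\ell\sum_k\frac1{r_k}\Big).
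\]
The right hand side is positive wherever $\ell\leq0$. Where $0<\ell\leq1-\eta$ we have $1-\ell^2\geq\eta$, so it is positive there as well if $N$ is large. We fix such an $N$. Then
\begin{equation}\label{eq:barrier}
\cL\,\psi>0\quad\text{on }Z.
\end{equation}

For $\varepsilon>0$, let $x_\varepsilon$ be a maximum point of $w+\varepsilon\psi$. By Theorem \ref{thm:Pog},
\begin{equation}\label{eq:final}
\beta q\,|\nabla u|^2+\varepsilon\,\cL\,\psi\ \leq\ C\varepsilon\,|\nabla u|\qquad\text{at }x_\varepsilon,
\end{equation}
where $C=\max_{\sn}2|\nabla\psi|/r_n$ does not depend on $\varepsilon$. Choose a sequence $\varepsilon\to0$ along which $x_\varepsilon$ converges to a point $x_*$. Since $\beta q>0$, passing to the limit in \eqref{eq:final} gives $x_*\in Z$. But \eqref{eq:final} also gives $\cL\,\psi\leq C|\nabla u|$ at $x_\varepsilon$, and hence $\cL\,\psi(x_*)\leq0$. This contradicts \eqref{eq:barrier}.
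\end{proof}

For curves, $w$ is constant on every solution and carries no information. In this case the theorem is part of Andrews' classification \cite{A03}. For completeness we include a Sturm comparison argument, for which we claim no novelty.

\begin{proof}[Proof of Theorem \ref{thm:main} for $n=1$]
Here $u(\theta)$ is a positive $2\pi$-periodic solution of $u''+u=u^{-q}$, with $0<q<1$. Suppose that $u$ is not constant, and let $I=(a,b)$ be a component of $\{u'>0\}$. By uniqueness for the initial value problem, $u$ is even about $a$ and about $b$. So its least period is $2(b-a)$, and $b-a=\pi/k$ for some positive integer $k$. The functions $y=u'$ and $v=(u^2)'$ are positive on $I$ and vanish at $a$ and $b$. Differentiating the equation shows that on $I$
\[
y''+y=-q\,u^{-q-1}y<0,\qquad v''+4v=(3-q)\,u^{-q-1}v>0 .
\]
We multiply each inequality by $\sin k(\theta-a)$ and integrate by parts over $I$. This gives $1-k^2<0$ and $4-k^2>0$, which no integer $k$ satisfies. Hence $u$ is constant, and $u=1$.
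\end{proof}

\end{document}
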